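\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\CC{{\mathcal{C}}}
\newcommand\KC{{\widehat{K\mathcal{C}}}}
\newcommand\Gold{{\widehat{K\hat\pi}}}
\newcommand\ISE{{\mathcal{I}(S,E)}}
\newcommand\Der{{\rm Der}}
\newcommand\Hom{{\rm Hom}}

\begin{document}

\title{Cyclic derivatives and the geometric Johnson homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawazumi and Kuno embedded the smallest Torelli group of a compact oriented
surface with boundary into a pro-nilpotent group inside the completed
Goldman Lie algebra. We give a short proof of their theorem, together with a
closed formula for the embedding. The surface is presented as a disk with
bands. Loops then act on the attaching arcs by cyclic derivatives, and the
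boundary of the disk supplies the one equation that characterizes cyclic
gradients. We also recover the Johnson homomorphisms as graded quotients,
and derive the formula for the logarithm of a Dehn twist in a few lines.
\end{abstract}

\begin{center}
{\large Introduction}
\end{center}

Let $S=\Sigma_{g,r}$ be the compact connected oriented surface with genus
$g\geq0$ and $r\geq1$ boundary circles, and choose a set $E$ of basepoints,
one on each circle. Mapping classes act by automorphisms on the completed
linear span $\KC$ of the paths between basepoints. The completed Goldman Lie
algebra $\Gold(S)$ acts on the same object by derivations, through a map
$\sigma$. In \cite{KK2}, Theorem 6.3.4, Kawazumi and Kuno showed that on the
smallest Torelli group $\ISE$ of Putman \cite{P} the first action is the
exponential of the second. The outcome is an injective homomorphism
$$
\tau\colon \ISE\to L^+(S,E),\qquad \varphi=\exp\sigma(\tau(\varphi)),
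$$
into a pro-nilpotent group $L^+(S,E)\subset\Gold(S)$, called the geometric
Johnson homomorphism. The aim of this paper is an elementary proof of that
result (Theorem \ref{main}).

Two approaches are in the literature. The one in \cite{KK2} treats
Putman's generators of $\ISE$ one type at a time, using a formula for Dehn
twists and, in genus $0$, a convergence estimate for the Hausdorff series.
It also needs the injectivity of $\sigma$, which is obtained by capping the
boundary and appealing to twisted homology and symplectic expansions.
The second approach, in the survey \cite{KK3} (Theorem 4.13 and \S7), is the
closest to ours. It identifies $\Gold(S)$ with the Lie algebra of all
derivations that annihilate the boundary, and then takes logarithms of mapping
classes. It applies even to the largest Torelli group. The identification
is derived there from the tensorial description of the Goldman Lie algebra
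by expansions satisfying a boundary condition. That description is a
substantial theorem; its several proofs are listed in \cite{AKKN}, \S1.3.

We keep the strategy of \cite{KK3}, and replace the proof of the
identification by a direct computation (Theorem \ref{iso}). Attach bands
to a disk to form $S$. Let $x_i$ be the loop through the $i$-th band and
$a_i$ an arc along which this band is attached. To a derivation $D$
annihilating the boundary we assign the non-commutative power series
$$
R(D)=\sum_i(1-x_i^{-1})\,w(Da_i),
$$
where $w$ records the bands that a path runs through. This series determines
$D$. It is invariant under cyclic rotation, because the boundary of the disk
is null-homotopic. Finally $R\circ\sigma$ is the cyclic symmetrization $N$,
which is invertible in characteristic $0$. So $\sigma$ is bijective, and
$$
\tau(\varphi)=N^{-1}R(\log\varphi).
$$
The argument is the same for all $g$ and $r$. It uses no generators of the
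Torelli group, no symplectic or special expansion, and no twisted homology.
Apart from the standard formalism of $\exp$ and $\log$, it relies on three
classical facts: the existence of the Goldman bracket, Magnus' embedding of
a free group, and the Alexander method. No result of \cite{KK2} or \cite{KK3}
is assumed.

The algebra in \S\ref{sec:1} is well known. Cyclic derivatives come from
Rota, Sagan and Stein \cite{RSS}, and the criterion for a cyclic gradient
is found in Kontsevich \cite{Kon} and Voiculescu \cite{Vo}. In \cite{KK1},
\S2.7, the same criterion describes the derivations that kill the symplectic
form. Our observation is that, on the arcs $a_i$, it already applies to the
boundary condition on the surface itself, with no change of coordinates.
One may read the computation as a cellular version of the homological
descriptions of $\sigma$ in \cite{KK1} and \cite{Ha}, and of $\Gold(S)$ in
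\cite{KK2}, \S4.3. Fox calculus is applied to $\sigma$ by Massuyeau and
Turaev \cite{MT}.

We also prove the two complements to the embedding theorem, on the graded
quotients of $\tau$ and on inclusions of surfaces (Propositions \ref{graded}
and \ref{natural}). The Dehn twist formula of \cite{KK2}, Theorem 5.2.1, is
no longer needed for the embedding, but it follows at once from the lemma
on logarithms in \S\ref{sec:2}. We prove it for every oriented surface in
\S\ref{sec:4}. The results of \cite{KK2} on non-simple curves are not
treated here.

\tableofcontents

\section{Cyclic words}
\label{sec:1}

Throughout the paper $K$ is a commutative ring containing $\mathbb{Q}$.
This section is purely algebraic.

\subsection{Cyclic symmetrization}
\label{sec:1-1}

Let $\pi$ be the free group on $x_1,\dots,x_n$, let $I\subset K\pi$ be the
augmentation ideal, and put $X_i:=x_i-1$. Then
$$
A:=\varprojlim_m K\pi/I^m=K\langle\langle X_1,\dots,X_n\rangle\rangle ,
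$$
and the closure of $I^m$ is the ideal $A_m$ of series with no terms of
degree less than $m$. By Magnus' theorem the map $\pi\to A$ is injective,
and the preimage of $1+A_m$ is the $m$-th term $\Gamma_m$ of the lower
central series (\cite{MKS}, Chapter 5).

Let $\nu\colon A_1\to A_1$ move the first letter of each monomial to the
end, and let $Z\subset A_1$ be the space of series fixed by $\nu$. Let
$|A|$ be the quotient of $A$ by $K1$ and the closed span of all commutators.
Its part of degree $d\geq1$ is the space of coinvariants of $\nu$. Define
$N:=1+\nu+\dots+\nu^{d-1}$ in degree $d\geq1$, and $N(1):=0$. Then $N$ induces
a degree-preserving bijection
\begin{equation}
N\colon |A|\overset{\cong}{\longrightarrow}Z.
\label{N}
\end{equation}
Its inverse divides the part of degree $d$ by $d$ and projects it to $|A|$.

\subsection{Cyclic derivatives}

The cyclic derivative $\partial_i\colon A\to A$ is the continuous linear map
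given on a monomial $M$ by $\partial_iM:=\sum_{M=UX_iV}VU$. Directly from the
definitions,
\begin{equation}
Nf=\sum_iX_i\,\partial_if\qquad(f\in A).
\label{euler}
\end{equation}

\begin{lem}\label{cyclic}
\begin{enumerate}
\item[{\rm (1)}] If $v_1,\dots,v_n\in A$ satisfy
$\sum_i(x_iv_i-v_ix_i)=0$, then $\sum_iX_iv_i\in Z$.
\item[{\rm (2)}] For any word $y$ in the letters $x_j^{\pm1}$,
$$
x_i\,\partial_iy=\sum_{y=ux_iv}x_ivu-\sum_{y=ux_i^{-1}v}vux_i^{-1},
$$
the sums being taken over the occurrences of $x_i$ and of $x_i^{-1}$ in $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The hypothesis says $\sum X_iv_i=\sum v_iX_i$, and the right side is
$\nu(\sum X_iv_i)$.

(2) Define $d_i\colon A\to A\widehat\otimes A$ by
$d_iM:=\sum_{M=UX_iV}U\otimes V$. It satisfies
$d_i(ff')=(d_if)(1\otimes f')+(f\otimes1)(d_if')$ and
$d_ix_j=\delta_{ij}\,1\otimes1$. Hence
$d_i(x_j^{-1})=-\delta_{ij}\,x_i^{-1}\otimes x_i^{-1}$, and
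$$
d_iy=\sum_{y=ux_iv}u\otimes v-\sum_{y=ux_i^{-1}v}ux_i^{-1}\otimes x_i^{-1}v .
$$
Apply $U\otimes V\mapsto x_iVU$.
\end{proof}

\section{Oriented surfaces}
\label{sec:2}

In this section $S$ is any oriented surface, and $E\subset S$ is a non-empty
closed set such that $E\setminus\partial S$ is closed as well. We put
$S^*:=S\setminus(E\setminus\partial S)$. The notation follows \cite{KK2}.

\subsection{Paths and loops}
\label{sec:2-1}

Let $\CC=\CC(S,E)$ be the groupoid of homotopy classes of paths with ends in
$E$, composed from left to right, and let $K\CC(p,q)$ be the free $K$-module
on $\CC(p,q)$. For $m\geq0$ put $F_m:=(I_p)^m\gamma\subset K\CC(p,q)$, where
$I_p$ is the augmentation ideal of $K\pi_1(S,p)$ and $\gamma\in\CC(p,q)$ is
arbitrary. Then $F_lF_m\subset F_{l+m}$, and for $m\geq1$ the module $F_m$ is
spanned by products of $m$ elements of $F_1$. We write $\KC$ for the
completion, and keep the name $F_m$ for its filtration. The coproduct
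$\Delta\gamma:=\gamma\otimes\gamma$ respects filtrations, so it extends to
$\KC$.

A {\it derivation} is a family $D$ of continuous $K$-linear endomorphisms
of the modules $\KC(p,q)$ such that $D(uv)=(Du)v+u(Dv)$. It {\it stabilizes
$\Delta$} if $\Delta D=(D\widehat\otimes1+1\widehat\otimes D)\Delta$.
By the Leibniz rule, a derivation of the uncompleted $K\CC$ maps $F_m$ into
$F_{m-1}$, and therefore extends to $\KC$.

Let $\hat\pi(S)$ be the set of free homotopy classes of loops, and $|y|$ the
class of a based loop $y$. For a loop $\alpha$ in $S^*$ and a path
$\gamma\in\CC(p_0,p_1)$ in general position, put
\begin{equation}
\sigma(\alpha)\gamma:=\sum_{p\in\alpha\cap\gamma}\varepsilon(p;\alpha,\gamma)\,
\gamma_{p_0p}\,\alpha_p\,\gamma_{pp_1}.
\label{sigma}
\end{equation}
Here $\varepsilon(p;\alpha,\gamma)$ is the sign of the frame
$(\dot\alpha,\dot\gamma)$, the loop $\alpha_p$ is $\alpha$ based at $p$, and
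$\gamma_{p_0p}$, $\gamma_{pp_1}$ are the two pieces of $\gamma$. Goldman
\cite{Go} proved that
$[\alpha,\beta]:=\sum_p\varepsilon(p;\alpha,\beta)|\alpha_p\beta_p|$ defines a
Lie bracket on $K\hat\pi(S)$. Likewise (\ref{sigma}) defines an action of the
Lie algebra $K\hat\pi(S^*)$ on $K\CC$ by derivations (\cite{KK1}, \S3.2).

We need the last statement only for $E\subset\partial S$, where it is a
consequence of Goldman's. Indeed, slide $p_1$ along the boundary so that
$p_0\neq p_1$, and attach a $1$-handle with core $h$ from $p_1$ to $p_0$.
This adds a free factor $\mathbb{Z}$ to the fundamental group, so
$\gamma\mapsto|\gamma h|$ is injective. It turns $\sigma(\alpha)$ into
$[\alpha,\,\cdot\,]$. The Leibniz rule is evident from (\ref{sigma}).

\subsection{The logarithm of a mapping class}

The mapping class group $\mathcal{M}(S,E)$ is formed with diffeomorphisms and
isotopies that fix $E\cup\partial S$ pointwise. It acts on $\KC$, preserving
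the product, the coproduct and the filtration. We denote a mapping class and
its action by the same letter. Call $\varphi$ {\it unipotent} if
$(\varphi-1)^j\gamma\to0$ as $j\to\infty$ for every path $\gamma$.

\begin{lem}\label{log}
If $\varphi$ is unipotent, then
$D:=\log\varphi=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}(\varphi-1)^j$ is a derivation
of $\KC$ stabilizing $\Delta$, and $\varphi=\exp D$. Modulo any $F_m$, the
element $\varphi^ku$ is a polynomial in $k\in\mathbb{N}$ whose linear
coefficient is $Du$.
\end{lem}
\begin{proof}
On $K\CC/F_m$ the operator $\varphi-1$ is locally nilpotent. So $D$ is defined
and locally nilpotent there, and $\varphi^ku=\sum_jk^jD^ju/j!$ is a finite sum.
A polynomial with coefficients in a $\mathbb{Q}$-vector space is determined by
its values on $\mathbb{N}$. We may therefore compare linear coefficients in
$\varphi^k(uv)=(\varphi^ku)(\varphi^kv)$ and in
$\Delta\varphi^ku=(\varphi^k\widehat\otimes\varphi^k)\Delta u$, modulo the
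$m$-th term of the filtration. As $m$ is arbitrary, this gives the two
properties of $D$.
\end{proof}

\section{The completed Goldman Lie algebra}
\label{sec:3}

In this section $S=\Sigma_{g,r}$ with $r\geq1$, and $E\subset\partial S$ meets
every boundary circle. For $m\geq1$ and $p\in E$ put
$$
K\hat\pi(S)(m):=|K1+(I_p)^m|,\qquad
\Gold(S):=\varprojlim_mK\hat\pi(S)/K\hat\pi(S)(m),
$$
and let $\Gold(S)(m)$ be the induced filtration. Neither depends on $p$.

By a {\it boundary path} we mean a path contained in $\partial S$. Let
$\Der_\partial$ be the Lie algebra of derivations of $\KC$ that kill all
boundary paths. It contains the image of $\sigma$, since a loop can be pushed
off $\partial S$. Let $\Der_\partial(m)$ consist of the $D\in\Der_\partial$ that
send every path into $F_{m-1}$. This filtration is complete and separated, and
the Leibniz rule gives
\begin{equation}
D(F_l)\subset F_{l+m-2}\qquad(D\in\Der_\partial(m),\ l\geq1).
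\label{shift}
\end{equation}

\subsection{A disk with bands}
\label{sec:3-1}

First we note that $E$ may be changed freely. A path with ends in $\partial S$
can be written as $b\gamma b'$, where $b,b'$ are boundary paths and
$\gamma\in\CC(S,E)$. Here $\gamma$ is unique up to multiplication by boundary
paths on both sides. So the rule $D(b\gamma b'):=b(D\gamma)b'$ identifies
$\Der_\partial$ for $E$ with $\Der_\partial$ for the whole of $\partial S$.
This identification respects the filtration, the map $\sigma$, and the
property of stabilizing $\Delta$. Mapping classes obey the same rule
$\varphi(b\gamma b')=b\varphi(\gamma)b'$. Consequently the statements in this
section and in \S\ref{sec:5} hold for all $E$ once they hold for one.

If $S$ is a disk, all the objects we study are trivial. Otherwise write $S$ as
a disk $P$ with $n=2g+r-1$ disjoint rectangular bands $B_1,\dots,B_n$ attached,
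and take for $E$ the $4n$ corners of the bands. The band $B_i$ meets $P$ in two
opposite sides $a_i$ and $a'_i$. Direct its core from $a_i$ to $a'_i$, and
orient both of these sides so that the core crosses them with
$\varepsilon(\,\cdot\,;\text{core},\text{side})=+1$. The other two sides,
$b_i$ and $b'_i$, are boundary paths; direct them like the core. With $b_i$
the one that starts where $a_i$ starts, we have two relations in $\CC$.
\begin{enumerate}
\item[(B)] $a_ib'_i=b_ia'_i$ for each $i$.
\item[(P)] The loop $\partial P$ is trivial. It is a product, in some order,
of boundary paths and the $2n$ paths $a_i$, $(a'_i)^{-1}$, each of the latter
occurring once.
\end{enumerate}
The exponents in (P) are opposite because the core leaves $P$ at $a_i$ and
enters $P$ at $a'_i$. Every path is homotopic to one that runs along
$\partial P$ and the sides of the bands. So by (B) the groupoid $\CC$ is
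generated by $a_1,\dots,a_n$ and the boundary paths.

Collapse $P$ to a point and each band $B_i$ to a circle $x_i$. This is a
homotopy equivalence onto a wedge of circles, and it sends $E$ to the vertex.
It therefore induces bijections $w\colon\CC(p,q)\to\pi$ and filtered
isomorphisms
$$
w\colon\KC(p,q)\overset{\cong}{\longrightarrow}A,\qquad w(uv)=w(u)w(v).
$$
We have $w(b_i)=w(b'_i)=x_i$, and $w=1$ on every path in $P$. Similarly
$\hat\pi(S)$ becomes the set of conjugacy classes of $\pi$. Thus
$K\hat\pi(S)/K\hat\pi(S)(m)$ is $A/A_m$ modulo constants and commutators, and
we identify
$$
\Gold(S)=|A|
$$
as filtered modules.

\subsection{Derivations annihilating the boundary}

For $D\in\Der_\partial$ define $v_i=v_i(D)\in A$ and $R(D)\in A_1$ by
$$
w(Da_i)=x_iv_i,\qquad R(D):=\sum_iX_iv_i .
$$

\begin{thm}\label{iso}
The Goldman bracket and the map $\sigma$ extend continuously to $\Gold(S)$, and
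$$
\sigma\colon\Gold(S)\to\Der_\partial
$$
is an isomorphism of Lie algebras taking $\Gold(S)(m)$ onto $\Der_\partial(m)$
for every $m\geq1$. Its inverse is $N^{-1}\circ R$.
\end{thm}
\begin{proof}
{\it Step 1. $R(D)\in Z$.} Applying $w\circ D$ to (B) gives
$x_iv_ix_i=x_i\,w(Da'_i)$. So $w(Da'_i)=v_ix_i$, and hence
$w(D((a'_i)^{-1}))=-v_ix_i$. Every factor in (P) has $w=1$, so applying
$w\circ D$ to (P) gives
$$
\sum_i(x_iv_i-v_ix_i)=0 .
$$
Now use Lemma \ref{cyclic} (1).

{\it Step 2. $R(D)\in A_m$ if and only if $D\in\Der_\partial(m)$.} The first
condition means that all $v_i$ lie in $A_{m-1}$, that is, all $Da_i$ lie in
$F_{m-1}$. This is equivalent to the second, because the $a_i$ and the boundary
paths generate $\CC$. In particular $R$ is injective.

{\it Step 3. $R(\sigma(\alpha))=N\alpha$ for $\alpha\in\hat\pi(S)$.} Write
$\alpha=|y|$ for a word $y$, and draw $\alpha$ through the bands in the order
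that $y$ prescribes. It meets $a_i$ once for each letter $x_i^{\pm1}$. For an
occurrence $y=ux_iv$ the crossing $p$ is positive and comes just before the
passage through $B_i$, so $w(\alpha_p)=x_ivu$. For an occurrence
$y=ux_i^{-1}v$ it is negative and comes just after the passage, so
$w(\alpha_p)=vux_i^{-1}$. The two pieces of $a_i$ lie in $P$. By
(\ref{sigma}) and Lemma \ref{cyclic} (2) we get
$w(\sigma(\alpha)a_i)=x_i\partial_iy$. Thus $v_i(\sigma(\alpha))=\partial_iy$,
and (\ref{euler}) proves the claim.

Steps 2 and 3 show that $\sigma(K\hat\pi(S)(m))\subset\Der_\partial(m)$. So
$\sigma$ extends to $\Gold(S)=|A|$, and we have maps
$$
|A|\overset{\sigma}{\longrightarrow}\Der_\partial
\overset{R}{\longrightarrow}Z,\qquad R\circ\sigma=N .
$$
The composite is bijective by (\ref{N}), and $R$ is injective. Hence both maps
are bijective. By Step 2 they match the filtrations.

Finally, the definitions give $[u,|v|]=|\sigma(u)v|$ for $v\in K\pi_1(S,p)$.
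With (\ref{shift}) this yields
\begin{equation}
[K\hat\pi(S)(m),K\hat\pi(S)(l)]\subset K\hat\pi(S)(l+m-2)\qquad(l+m\geq3).
\label{bracket}
\end{equation}
So the bracket extends to the completion, and $\sigma$ preserves it by
continuity.
\end{proof}

\section{Dehn twists}
\label{sec:4}

In this section $(S,E)$ has the full generality of \S\ref{sec:2}. The section
is independent of \S\ref{sec:3} and is not used in \S\ref{sec:5}.

\subsection{The logarithm of a Dehn twist}

Let $C$ be a simple closed curve in $S\setminus(E\cup\partial S)$, with either
orientation. Let $\gamma\in\CC$ cross $C$ transversally at $q_1,\dots,q_s$ in
this order, with signs $\varepsilon_j=\varepsilon(q_j;C,\gamma)$. These points
cut $\gamma$ into $\gamma_0,\dots,\gamma_s$. Let $c_j$ be the loop $C$ based at
$q_j$. The $k$-th power of $C$ crosses $\gamma$ exactly $k$ times near each
$q_j$. So for a polynomial $f(t)$, formula (\ref{sigma}) reads
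\begin{equation}
\sigma(|f(C)|)\gamma=\sum_{j=1}^s\varepsilon_j\,
\gamma_0\cdots\gamma_{j-1}\,c_jf'(c_j)\,\gamma_j\cdots\gamma_s .
\label{fC}
\end{equation}
By passing to the limit, the same formula gives the derivation $\sigma(|f(C)|)$
for $f\in K[[t-1]]$. Put $L(C):=|\frac12(\log C)^2|$.

\begin{thm}[\cite{KK2} Theorem 5.2.1]\label{twist}
The right handed Dehn twist $t_C$ acts on $\KC$ as $\exp\sigma(L(C))$.
\end{thm}
\begin{proof}
The twist inserts $c_j^{\varepsilon_j}$ into $\gamma$ at $q_j$. With
$\ell_j:=\varepsilon_j\log c_j\in F_1$ we therefore have
$$
t_C^{\,k}\gamma=\gamma_0\,e^{k\ell_1}\,\gamma_1\cdots e^{k\ell_s}\,\gamma_s .
$$
Modulo $F_m$ this is a polynomial in $k$ of degree less than $m$. Its $m$-th
finite difference at $0$ is $(t_C-1)^m\gamma$, which thus lies in $F_m$. So
$t_C$ is unipotent. By Lemma \ref{log}, $(\log t_C)\gamma$ is the linear
coefficient
$\sum_j\gamma_0\cdots\gamma_{j-1}\,\ell_j\,\gamma_j\cdots\gamma_s$. This is
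(\ref{fC}) for $f=\frac12(\log t)^2$, since $tf'(t)=\log t$.
\end{proof}

The formula was discovered for $\Sigma_{g,1}$ in \cite{KK1}. Following a path
through its crossings with $C$ is also the idea of the proof for fundamental
groups in \cite{MT}.

\section{Johnson homomorphisms}
\label{sec:5}

We return to the assumptions of \S\ref{sec:3}. The Torelli group and the
target of $\tau$ are defined in \cite{KK2} as
\begin{align*}
\ISE&:=\{\varphi\in\mathcal{M}(S,E);\ \varphi(\gamma)-\gamma\in F_2
\text{ for all }\gamma\in\CC\},\\
L^+(S,E)&:=\{u\in\Gold(S)(3);\ \sigma(u)\text{ stabilizes }\Delta\}.
\end{align*}
The condition on $\varphi$ says that each loop $\varphi(\gamma)\gamma^{-1}$ is
null-homologous, or equivalently that $\varphi$ acts trivially on
$H_1(S,E;\mathbb{Z})$. This is the smallest of the Torelli groups in \cite{P}.

The space $L^+(S,E)$ is a closed Lie subalgebra, and it is pro-nilpotent by
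(\ref{bracket}). So the Hausdorff series $u*v$ makes it a pro-nilpotent group.
For $u\in L^+(S,E)$ the derivation $\sigma(u)$ maps each $F_l$ into $F_{l+1}$,
by Theorem \ref{iso} and (\ref{shift}). Hence
\begin{equation}
\log\exp\sigma(u)=\sigma(u),\qquad
\exp\sigma(u*v)=\exp\sigma(u)\circ\exp\sigma(v).
\label{bch}
\end{equation}

\subsection{The geometric Johnson homomorphism}

\begin{thm}\label{main}
Let $g\geq0$ and $r\geq1$. For every $\varphi\in\ISE$ there is a unique
$\tau(\varphi)\in L^+(S,E)$ such that $\varphi=\exp\sigma(\tau(\varphi))$ on
$\KC$. The map
$$
\tau\colon\ISE\to(L^+(S,E),*)
$$
is an injective group homomorphism. In the notation of {\rm \S\ref{sec:3-1}},
$$
\tau(\varphi)=N^{-1}\sum_{i=1}^n(1-x_i^{-1})\,w\bigl((\log\varphi)a_i\bigr).
$$
\end{thm}
\begin{proof}
By definition $(\varphi-1)F_0\subset F_2$. For $l\geq1$, the module $F_l$ is
topologically spanned by products of $l$ elements of $F_1$, so
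$(\varphi-1)F_l\subset F_{l+1}$. Thus $\varphi$ is unipotent, and by Lemma
\ref{log} its logarithm is a derivation stabilizing $\Delta$. Like $\varphi-1$,
this derivation kills the boundary paths and takes values in $F_2$. In other
words $\log\varphi\in\Der_\partial(3)$. By Theorem \ref{iso} the element
$$
\tau(\varphi):=\sigma^{-1}(\log\varphi)=N^{-1}R(\log\varphi)
$$
belongs to $L^+(S,E)$, and its exponential is $\varphi$. Uniqueness and the
equality $\tau(\varphi\psi)=\tau(\varphi)*\tau(\psi)$ follow from (\ref{bch})
and the injectivity of $\sigma$.

Suppose $\tau(\varphi)=0$. Then $\varphi$ acts trivially on $\KC$, and by
Magnus' theorem it fixes each $a_i$ up to homotopy relative to its ends. The
$a_i$ are disjoint proper arcs that cut $S$ into a disk. The Alexander method
says that a diffeomorphism fixing $\partial S$ pointwise, and fixing the
homotopy classes of such a system of arcs, is isotopic to the identity relative
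to $\partial S$ (\cite{Ep} Theorem 3.1 and \cite{FM} \S2.3). So $\varphi=1$.
\end{proof}

\subsection{Graded quotients}

Suppose $r=1$. Using a corner as basepoint, identify $\pi_1(S)$ with $\pi$, and
identify $H:=H_1(S;K)$ with the span of the $X_i$. For $k\geq1$ the subgroup
$\mathcal{M}(k)$ of the Johnson filtration consists of those $\varphi$ for
which $\varphi(y)y^{-1}\in\Gamma_{k+1}$ for all $y\in\pi$. The $k$-th Johnson
homomorphism \cite{J}
$$
\tau_k\colon\mathcal{M}(k)\to\Hom(H,H^{\otimes(k+1)})
$$
is defined by letting $\tau_k(\varphi)[y]$ be the part of degree $k+1$ of
$\varphi(y)y^{-1}\in A$. We identify its target with $H^{\otimes(k+2)}$ by
letting $X\otimes v$ act as $Y\mapsto(Y\cdot X)v$, where the dot is the
intersection number.

\begin{prop}\label{graded}
An element $\varphi\in\ISE$ lies in $\mathcal{M}(k)$ if and only if
$\tau(\varphi)\in\Gold(S)(k+2)$. In that case $\tau_k(\varphi)$ is the part of
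degree $k+2$ of $-N\tau(\varphi)$.
\end{prop}
\begin{proof}
Since $r=1$, every path is a based loop multiplied by boundary paths. So by
Magnus' theorem $\varphi\in\mathcal{M}(k)$ means that
$(\varphi-1)F_0\subset F_{k+1}$. The operator $D=\log\varphi$ is $\varphi-1$
followed by a power series in $\varphi-1$ with constant term $1$, and
$\varphi-1$ raises the filtration. So the condition is equivalent to
$D\in\Der_\partial(k+2)$, and it implies $D\equiv\varphi-1$ modulo $F_{k+2}$.
Theorem \ref{iso} now gives the first assertion.

Assume the condition, and put $v_i:=v_i(D)\in A_{k+1}$. We claim that
$$
w(D\gamma)\equiv\sum_i(x_i\cdot\gamma)\,v_i\pmod{A_{k+2}}
\qquad(\gamma\in\CC).
$$
Modulo $A_{k+2}$ both sides are additive under composition of paths. Both
vanish on boundary paths, and they agree on $a_j$ because
$x_i\cdot a_j=\delta_{ij}$. This proves the claim. For a loop $y$ of class $Y$
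it gives $\varphi(y)y^{-1}-1\equiv-\sum_i(Y\cdot X_i)v_i$. On the other hand
$N\tau(\varphi)=R(D)=\sum_iX_iv_i$.
\end{proof}

For a symplectic expansion $\theta$, Massuyeau's total Johnson map \cite{Mas}
sends $\varphi$ to $\theta\circ\log\varphi\circ\theta^{-1}$. By Theorem
\ref{main} it is the derivation $\sigma(\tau(\varphi))$ written in the
coordinates $\theta$.

\subsection{Inclusions of surfaces}

Let $(S',E')$ be a second pair as in \S\ref{sec:3}, and let
$\iota\colon S\to S'$ be an orientation-preserving embedding. We also write
$\iota$ for the induced maps on paths and loops, and for the extension of
mapping classes by the identity.

\begin{prop}\label{natural}
The map $\iota$ sends $L^+(S,E)$ into $L^+(S',E')$ and $\ISE$ into
$\mathcal{I}(S',E')$, and $\tau\circ\iota=\iota\circ\tau$.
\end{prop}
\begin{proof}
After an isotopy $\iota(S)$ lies in the interior of $S'$. Any path in
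$\CC(S',E')$ has the form $\mu(\gamma_1\otimes\dots\otimes\gamma_s)$, where
$$
\mu(\gamma_1\otimes\dots\otimes\gamma_s):=
\delta_0\,\iota(\gamma_1)\,\delta_1\cdots\iota(\gamma_s)\,\delta_s ,
$$
$\gamma_j\in\CC(S,E)$, and the $\delta_j$ avoid the interior of $\iota(S)$.
Fix the $\delta_j$ and extend $\mu$ linearly and continuously. It respects
filtrations and coproducts, and
$\iota(\varphi)\circ\mu=\mu\circ\varphi^{\otimes s}$. For $u\in\Gold(S)$,
formula (\ref{sigma}) and continuity give
$$
\sigma(\iota u)\circ\mu=\mu\circ\sum_{j=1}^s
1^{\otimes(j-1)}\otimes\sigma(u)\otimes1^{\otimes(s-j)} .
$$
So $\sigma(\iota u)$ stabilizes $\Delta$ whenever $\sigma(u)$ does. As $\iota$
preserves the filtration of loops, it maps $L^+(S,E)$ into $L^+(S',E')$. Taking
$u=\tau(\varphi)$ and exponentiating, we obtain
$\exp\sigma(\iota u)=\iota(\varphi)$. Since $\sigma(\iota u)$ has values in
$F_2$, this shows $\iota(\varphi)\in\mathcal{I}(S',E')$. The uniqueness in
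Theorem \ref{main} then gives $\tau(\iota(\varphi))=\iota u$.
\end{proof}

\end{document}
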